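\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{facs}[theo]{Facts}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{nota}[theo]{Notation}
\newtheorem*{conv}{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Pb}{\mathbf P}
\newcommand{\calA}{\mathscr A}
\newcommand{\calO}{\mathscr O}
\newcommand{\calU}{\mathscr U}
\newcommand{\calY}{\mathscr Y}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\title[Integral points on open del Pezzo surfaces]
{On the $p$-adic density of the integral points\\ on open del Pezzo surfaces}
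\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove $p$-adic density of the integral points on several classes of log $K3$
surfaces with smooth boundary. For every diagonalisable degree four del Pezzo
surface arising from Büchi's problem at four integers, the integer points
are dense in the $p$-adic ones for all but finitely many~$p$. Over a suitable
number field, the same holds for the $S$-integral points, at every prime of
degree one outside~$S$, on all smooth surfaces $Q_1=n_1$, $Q_2=n_2$ and
$F(x,y,z)=1$, for quaternary quadratic forms $Q_i$ and a ternary cubic form~$F$.
It also holds on a dense subset of the moduli space of open degree four
del Pezzo surfaces. All results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the construction of integral points with prescribed
$p$-adic behaviour on an open del Pezzo surface. Here, this means the complement
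$U=X\setminus D$ of a smooth anticanonical curve on a del Pezzo surface.

Our most concrete result concerns the monic quadratic polynomials that take
square values at four distinct integers $a_1,\ldots,a_4$. They are described by
\begin{equation}\label{buechi}
x_i^2=a_i^2+ba_i+c, \qquad i=1,\ldots,4,
\end{equation}
in the unknowns $b,c,x_1,\ldots,x_4$. This is an open del Pezzo surface of degree
four. For consecutive~$a_i$, it is Büchi's surface. We show that {\em for all
but finitely many primes~$p$, the solutions of\/ \eqref{buechi} in\/ $\Z$ are
dense in the solutions in\/~$\Z_p$} (Theorem~\ref{thm_buechi}).

More generally, consider a smooth surface with smooth boundary of either of the
shapes
\begin{equation}\label{shapes}
Q_1(x_1,\ldots,x_4)=n_1,\ \ Q_2(x_1,\ldots,x_4)=n_2
\qquad\text{or}\qquad F(x,y,z)=1,
\end{equation}
for quadratic forms $Q_1,Q_2$ or a cubic form~$F$ over a number field. Then,
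{\em after a finite extension of the field, there is a finite set\/ $S$ of places
such that the\/ $S$-integral points are dense in the local integral points at
every place of degree one outside\/~$S$} (Corollary~\ref{potential} and
Proposition~\ref{covered}). The same is true for a set of open degree four del
Pezzo surfaces that is dense in their moduli space. We also approximate at
arbitrarily many primes at once, under a coprimality condition
(Theorem~\ref{main}).

\subsubsection*{The Brauer--Manin obstruction}\leavevmode

\noindent
Colliot-Th\'el\`ene and Xu~\cite{CX} showed how Brauer classes restrict the
position of the integral points among the adelic ones. Jahnel and
Schindler~\cite{JS1,JS2} classified and evaluated the algebraic classes on open
del Pezzo surfaces of degree four, and found many failures of strong
approximation. For sums of three cubes, see Heath-Brown~\cite{HB} and
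Colliot-Th\'el\`ene and Wittenberg~\cite{CW}.

The question behind this work is whether there are any further restrictions at
the finite places, once the surface is unobstructed at infinity. The group
$\Br(U)/\Br(k)$ is finite, cf.~\cite{BL}, so the obstruction involves only
finitely many primes. If it is the only one, the integral points, when they
exist, must be $p$-adically dense for every large~$p$. This is the prediction
that we verify.

We do not prove strong approximation with Brauer--Manin obstruction in full.
The bad primes are not treated, and neither are arbitrary finite sets of good
primes. For a general open del Pezzo surface of degree four, we reach only about
half of the $p$-adic points (Corollary~\ref{half}).

\subsubsection*{Earlier results on density}\leavevmode

\noindent
Potential Zariski density on open del Pezzo surfaces is due to Beukers~\cite{Be}
and to Hassett and Tschinkel~\cite{HT}. Coccia~\cite{Co1,Co2} and Alessandr\`\i\
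and Loughran~\cite{AL} strengthened it to the integral Hilbert property. These
arguments use Pell's equation on the fibres of conic bundles, and do not control
its solutions modulo a given prime. Harpaz~\cite{Ha} obtained the existence of
integral points on certain conic bundles by descent. For Büchi's surface,
Vidaux~\cite{Vi} constructed infinitely many polynomial families of solutions,
and \cite{CGL} explains its known endomorphisms by group laws on conics.

For the Markoff surface, whose boundary is a triangle, surjectivity modulo every
large prime follows from the work of Bourgain, Gamburd, and Sarnak~\cite{BGS}
and of Chen~\cite{Ch}. It rests on an infinite group of automorphisms, which our
surfaces do not have. We know of no earlier theorem giving $p$-adic density at
all large primes on a log $K3$ surface with smooth boundary.

\subsubsection*{The method}\leavevmode

\noindent
Removing a few lines from~$U$ leaves the complement $Y$ of a $(2,2)$-curve in
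$\Pb^1\times\Pb^1$. When the two rulings differ on that curve by a torsion class,
every point of~$Y$ provides an explicit solution of Pell's equation on both
fibres through it. This yields a large monoid of endomorphisms of~$Y$. They are
analogous to the multiplication maps on genus one fibrations~\cite{BT} and on
Pell surfaces~\cite{Ko}. The surfaces \eqref{shapes} turn out to be covered by
such open sets. The use of two fibrations for $p$-adic density goes back to
Swinnerton-Dyer~\cite{SD}.

In Section~\ref{sec_local}, we show that the orbit of a single fibre is dense in
$Y(\Z_p)$. The passage from small to large orders, and the final use of Weil's
bound, follow the pattern of~\cite{BGS}.

This does not suffice, since $Y$ has an \'etale double cover and its own integral
points are not dense. We therefore start on the fibre at a point having poles.
Each endomorphism makes the poles worse. The main new step, in
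Section~\ref{sec_global}, is to perturb the starting point in such a way that the
result lands, at each pole, next to one of the removed lines. There it is
integral on~$U$.

\begin{conv}
Throughout, $k$ is a number field and $\calO_S$ its ring of $S$-integers. A
{\em model\/} of~$U$ is a separated $\calO_k$-scheme $\calU$ of finite type with
generic fibre~$U$. A place $v$ is {\em of degree one\/} if $k_v=\Q_p$.
\end{conv}

\section{Charts and their endomorphisms}

\subsubsection*{Generalities on charts}\leavevmode

\noindent
Let $\beta\colon X\to\Pb^1\times\Pb^1$ be a birational morphism. Geometrically,
it blows up distinct points, and each exceptional line meets $D$ transversally in
one point. Thus $\beta$ identifies $D$ with a smooth curve of bidegree $(2,2)$
through these points, and
$$Y:=(\Pb^1\times\Pb^1)\setminus D$$
with the complement in~$U$ of the exceptional lines. The projections
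$\pi_1,\pi_2$ restrict to double covers $D\to\Pb^1$. Each has four ramification
points, and no point ramifies for both. We put $L_i:=\pi_i^*\calO(1)|_D$.

\begin{defi}
Such a morphism $\beta$, defined over~$k$, is called a {\em chart\/} of~$U$, and
$Y$ its {\em domain}. The class of $L_2\otimes L_1^{-1}$ in $\Pic D$ is its
{\em period}. The chart is {\em admissible\/} if the period is torsion and one of
the blown-up points is $k$-rational and ramifies neither for $\pi_1$ nor
for~$\pi_2$.
\end{defi}

\subsubsection*{The two torsor structures}

\begin{nota}\label{setting}
Let $D\subset\Pb^1\times\Pb^1$ be a smooth $(2,2)$-curve over a ring in which
$2N$ is invertible, $Y$ its complement, and
$\theta\colon L_2^{\otimes N}\to L_1^{\otimes N}$ an isomorphism. Points of
$\Pb^1\times\Pb^1$ are written $(t,s)$. By $\tau_t$ and $\sigma_s$, we denote
linear forms on the two factors that vanish at $t$ and~$s$, respectively.

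Put $T_i:=(\Res_{\pi_i|_D}\Gm)/\Gm$. This is a smooth commutative group scheme of
relative dimension one over~$\Pb^1$. If $t$ is a point over a local
ring~$\Lambda$ and $D_t:=D\cap\pi_1^{-1}(t)$, then
$T_{1,t}(\Lambda)=\calO(D_t)^*/\Lambda^*$.
\end{nota}

\begin{lem}\label{torsor}
For\/ $i=1,2$, the morphism\/ $\pi_i\colon Y\to\Pb^1$ is a torsor under\/~$T_i$.
There is a morphism\/ $\eta_i\colon Y\to T_i$ over\/ $\Pb^1$ such that
$$\eta_i(gx)=g^N\eta_i(x).$$
\end{lem}

\begin{proof}
Let $i=1$. As $D_t$ is a subscheme of length two of~$\Pb^1$, restriction is an
isomorphism from the module of linear forms onto $H^0(D_t,L_2)$. One has
$(t,s)\in Y$ exactly when $\sigma_s$ generates $L_2|_{D_t}$. Hence the fibre
of~$Y$ consists of the generators of $L_2|_{D_t}$ up to scalars, and these form a
torsor under~$T_{1,t}$. Define $\eta_1(t,s)$ to be the class of
$\theta(\sigma_s^N)/\tau^N$, for any linear form $\tau$ that is invertible
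at~$t$. For $i=2$, interchange the factors and use~$\theta^{-1}$.
\end{proof}

\begin{defi}
Let $\Gamma$ be the monoid of endomorphisms of~$Y$ generated by
$$\psi_j(x):=\eta_1(x)^jx\quad\text{and}\quad\phi_j(x):=\eta_2(x)^jx,
\qquad j\geq0.$$
\end{defi}

Suppose that, over a field, $D_t=A+A'$ with $A\neq A'$. Then
$g\mapsto g(A)/g(A')$ identifies $T_{1,t}$ with~$\Gm$. It acts by multiplication
on a coordinate $w_t$ of the fibre that has its zero at~$A$ and its pole at~$A'$.
We also view $w_t$ as a function on~$D$, via~$\pi_2$. Writing $\iota$ for the
involution of $\pi_2\colon D\to\Pb^1$, one has
\begin{equation}\label{div_w}
\dv w_t=A+\iota A-A'-\iota A'.
\end{equation}
In the same way, a point $B\in D$ with $\iota B\neq B$ identifies
$T_{2,\pi_2(B)}$ with~$\Gm$.

\begin{lem}\label{functions}
Over a field, put\/ $\Delta_t:=D_t-\iota D_t$. There are rational functions\/
$\lambda_t$ and\/ $g_{t,t'}$ on\/~$D$, of divisors\/ $N\Delta_t$ and\/
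$\Delta_t-\Delta_{t'}$, such that
$$\eta_2(t,s)=\lambda_t(B)\quad\text{and}\quad (t,s)=g_{t,t'}(B)\cdot(t',s),$$
whenever\/ $s=\pi_2(B)$, $\iota B\neq B$, and the points involved lie in\/~$Y$.
\end{lem}

\begin{proof}
Take $\kappa/(\kappa\circ\iota)$, for $\kappa=\theta^{-1}(\tau_t^N)/\sigma^N$ and
$\kappa=\tau_t/\tau_{t'}$, respectively. The first quotient does not depend on
the linear form~$\sigma$.
\end{proof}

\begin{facs}\label{groups}
Over\/ $\Z_p$, for\/ $p\geq5$, let\/ $T$ be the fibre of\/ $T_i$ at a point of\/
$\Pb^1(\Z_p)$, and\/ $T^1$ the kernel of\/ $T(\Z_p)\to T(\F_p)$.

\noindent
{\rm i)} One has\/ $T^1\cong\Z_p$, and its\/ $p$-th powers form the kernel of
reduction modulo\/~$p^2$.

\noindent
{\rm ii)} The group\/ $T(\F_p)$ is cyclic of order\/ $p\pm1$, unless the fibre
modulo\/ $p$ is tangent to\/~$D$. In that case, it has order\/~$p$ and\/
$T(\Z_p)\cong\Z_p$.
\end{facs}

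\begin{proof}
One has $T(\Z_p)=\Z_p[\sqrt\delta]^*/\Z_p^*$, where $p\mid\delta$ in the tangent
case. If $p\mid a$ or $p\mid\delta$, then the $p$-th power of $1+a\sqrt\delta$ is
proportional to $1+a'\sqrt\delta$, with $\nu_p(a')=\nu_p(a)+1$. All assertions
follow.
\end{proof}

In particular, the action of $\psi_j$ and $\phi_j$ on $Y(\Z/p^a\Z)$ depends only
on $j$ modulo $p^a(p^2-1)$.

\section{The orbit of a fibre}\label{sec_local}

In this section, the base ring in \ref{setting} is~$\Z_p$. We fix
$P\in D(\Z_p)$ whose reduction ramifies for neither projection. We write
$t_0:=\pi_1(P)$ and $D_{t_0}=P+P'$. Let $\Phi$ be the fibre of~$Y$ above~$t_0$ and
$$\Omega:=\overline{\Gamma\cdot\Phi(\Z_p)}\subseteq Y(\Z_p).$$
Together with~$y$, the set $\Omega$ contains
$\overline{\langle\eta_i(y)\rangle}\,y$, for $i=1,2$. Implied constants depend
only on~$N$ and, where it occurs, on~$\epsilon$.

\begin{defi}
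a) A point $x\in Y(\F_p)$ is {\em reached\/} if $\Omega$ contains all of its
lifts to~$Y(\Z_p)$.

\noindent
b) Let $H_i(x)\subseteq T_{i,\pi_i(x)}(\F_p)$ be generated by $\eta_i(x)$ and the
elements of order prime to~$N$. Its order $n_i(x)$ is called the {\em $i$-th
level\/} of~$x$.

\noindent
c) The fibre of $\pi_1$ above~$t$ is {\em exceptional\/} if every geometric point
of~$D_t$ ramifies for~$\pi_2$.
\end{defi}

\begin{theo}\label{local}
There is a constant\/ $C(N)>2N$, depending only on\/~$N$, with the following
property. For\/ $p>C(N)$, a point\/ $x\in Y(\F_p)$ is reached if

\noindent
{\rm i)} the largest divisors prime to\/ $N$ of\/ $p-1$ and of\/ $p+1$ both
exceed\/ $C(N)$, or

\noindent
{\rm ii)} $n_1(x)>C(N)$ and the\/ $\pi_1$-fibre of\/ $x$ is not exceptional.
\end{theo}

The proof occupies the remainder of this section. We assume $p>\max(3,2N)$.

\subsubsection*{Residue discs}

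\begin{lem}\label{lift}
If\/ $y\in Y(\F_p)$ is reached, then so is every\/
$x\in\langle\eta_i(y)\rangle y$.
\end{lem}

\begin{proof}
We may assume $x\neq y$. Let $\tilde x$ be a lift of~$x$, and $\tilde y$ a lift
of~$y$ in the same $\pi_i$-fibre. It is enough to arrange that
$\overline{\langle\eta_i(\tilde y)\rangle}\supseteq T^1$. In the tangent case,
this is automatic, by Fact~\ref{groups}.ii). Otherwise, $T^1$ is the pro-$p$ part
of $T(\Z_p)$. Replacing $\tilde y$ by $g\tilde y$, for $g\in T^1$, multiplies
$\eta_i(\tilde y)$ by~$g^N$. So its pro-$p$ part can be made a generator.
\end{proof}

\begin{lem}\label{seed}
The point\/ $(t_0,\pi_2(B))$ is reached for all but\/ $O(1)$ points\/
$B\in D(\F_p)$.
\end{lem}

\begin{proof}
The point $P$ has coefficient~$1$ in~$\Delta_{t_0}$. Hence, modulo~$p$, the
function $\lambda_{t_0}$ is separable, of degree at most~$2N$. We discard the
points $B$ at which $\pi_2$ or $\lambda_{t_0}$ ramifies, and those for which
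$z:=(t_0,\pi_2(B))\notin Y$.

The definition of $\lambda_{t_0}$ makes sense over~$\Z_p$. By Hensel's lemma,
$s\mapsto\eta_2(t_0,s)$ is an isometry from the residue disc of $\pi_2(B)$ onto a
residue disc in~$\Z_p^*$. Unless $s$ lies in one particular class modulo~$p^2$,
the closed group generated by $\eta_2(t_0,s)$ therefore contains $1+p\Z_p$. Thus
$\Omega$ contains all lifts $(t,s)$ of~$z$ with $s$ outside this class.

Now fix~$t$. The lifts $(t,s)$ form one orbit of the group~$T^1$ belonging
to~$\pi_1$. The pro-$p$ part of $\eta_1(t,s)$ generates~$T^1$ unless $s$ lies in
one further class modulo~$p^2$. Choosing $s$ outside both classes, one sees that
$\Omega$ contains the whole orbit.
\end{proof}

For $x\in Y(\F_p)$, put
$$R_i(x):=\{\,y\in H_i(x)\,x \mid \eta_i(y)\text{ generates }H_i(x)\,\}.$$
By Lemma~\ref{lift}, $x$ is reached as soon as one point of $R_i(x)$ is. Write
$H_i(x)=H'\times H''$, where $H'$ is the part of order prime to~$N$. For
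$g\in H_i(x)$, the $H''$-component of $\eta_i(gx)=g^N\eta_i(x)$ always
generates~$H''$. Hence
\begin{equation}\label{shape_R}
R_i(x)\text{ is a translate of }\{\text{generators of }H'\}\times H''.
\end{equation}
In particular, $\#R_i(x)\geq\varphi(n_i(x))$, for Euler's function~$\varphi$.

\subsubsection*{Raising the level}\leavevmode

\noindent
We call a fibre of $\pi_1$ or $\pi_2$ over~$\F_p$ {\em general\/} if it meets $D$
in none of the eight ramification points and in none of $P,P',\iota P,\iota P'$.
For each projection, at most twelve fibres are not general. If the fibre
above~$t$ is general, then the four points in \eqref{div_w} are distinct and lie
outside the support of~$\Delta_{t_0}$.

We use the following theorem of Corvaja and Zannier \cite[Theorem~2]{CZ}. Let
$u,v$ be rational functions on a smooth projective curve of genus~$g$ over
$\overline\F_p$, which have nonzero differentials and are multiplicatively
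independent modulo constants. Let $Z$ be the set of their zeros and poles, and
$\chi=\#Z+2g-2$. Then the number of points at which $u=v=1$ is at most
$$\max\Big(3\,(2\chi\deg u\deg v)^{1/3},\ \frac{12\deg u\deg v}p\Big).$$

\begin{lem}\label{middle}
There is a constant\/ $C_1(N)$ as follows. Let\/ $y\in Y(\F_p)$ lie on a general
fibre of\/~$\pi_i$, and\/ $n:=n_i(y)>C_1(N)$. Then some\/ $z\in R_i(y)$ lies on a
general fibre of\/ $\pi_{3-i}$ and satisfies\/
$n_{3-i}(z)\geq\min(n^{3/2},p^{3/4})$.
\end{lem}

\begin{proof}
Say $i=1$ and $t=\pi_1(y)$. Fix $b<\min(n^{3/2},p^{3/4})$. Let $z\in R_1(y)$ have
a general $\pi_2$-fibre and $n_2(z)=b$. Then the functions
$$u=(w_t/w_t(y))^n\quad\text{and}\quad v=\lambda_t^b$$
take the value~$1$ at the points of~$D$ above $\pi_2(z)$. By \eqref{div_w} and
Lemma~\ref{functions}, their divisors are linearly independent, supported on four
points, and not divisible by~$p$. Their degrees are $2n$ and~$2Nb$. As
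$n\leq p+1$, the number of such~$z$ is
$$O\big((nb)^{1/3}+nb/p\big)=O(n^{5/6}).$$

Moreover, $b$ is the product of the part prime to~$N$ of $p-1$ or $p+1$ with a
number composed of primes dividing~$N$. So at most $(\log n)^{O(1)}$ values
of~$b$ occur. For large~$n$, the total number of these points~$z$, increased by
twelve, is less than $\varphi(n)$.
\end{proof}

\subsubsection*{Points of large level}

\begin{lem}\label{end}
Let\/ $p$ be large in terms of\/~$N$. If\/ $y\in Y(\F_p)$ lies on a general fibre
of\/ $\pi_1$ and\/ $n_1(y)\geq p^{3/4}$, then\/ $y$ is reached.
\end{lem}

\begin{proof}
Put $t:=\pi_1(y)$ and $g:=g_{t,t_0}$. Let $m$ be maximal such that
$\lambda_{t_0}$ is an $m$-th power in $\overline\F_p(D)$. Looking at~$P$, one
sees that $m\mid N$. A divisor over~$\F_p$ that is geometrically principal is
principal. Hence $\lambda_{t_0}=cf^m$, with $c\in\F_p^*$ and $f\in\F_p(D)$ not a
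proper power in $\overline\F_p(D)$.\smallskip

\noindent
{\em First step.} A set of good values of~$f$.

\noindent
Decompose $\F_p^*$ into its Sylow subgroups~$G_q$. If the component $c_q$ is an
$m$-th power, write $c_q=b_q^{m}$. Otherwise, put $b_q:=1$. Let
$W\subseteq\F_p^*$ consist of all~$a$ such that
\begin{itemize}
\item $a_qb_q$ generates $G_q$, for every odd prime $q\mid p-1$, and
\item if $4\mid p-1$, the class of $a_2b_2$ in $G_2/G_2^4\cong\Z/4\Z$ is $1$
or~$2$.
\end{itemize}
For $a\in W$, the group generated by $ca^m$ contains $(\F_p^*)^{2N}$. Indeed,
this is clear at the primes~$q$ for which $c_q$ is an $m$-th power. At the
others, $c_qa_q^m\notin G_q^m$, and the subgroups of~$G_q$ are totally ordered.

One has $\#W\geq\varphi(p-1)$. Expand the indicator function of~$W$ in
characters. It is a product over the primes~$q$, so the absolute values of its
coefficients sum to $O(p^\epsilon)$. The quadratic character has coefficient
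zero, since exactly half of the allowed classes in~$G_2$ are squares.\smallskip

\noindent
{\em Second step.} The character sums.

\noindent
Let $\chi_1$ be a character of $T_{1,t}(\F_p)$ and $\chi_2,\chi_3$ be characters
of~$\F_p^*$, not all trivial, with $\chi_3$ not of order two. We claim that
\begin{equation}\label{weil}
\sum_B\chi_1\big((t,\pi_2(B))/y\big)\,\chi_2(g(B))\,\chi_3(f(B))=O(\sqrt p).
\end{equation}
Here, $B$ runs over $D(\F_p)$ outside the supports of $\Delta_t$
and~$\Delta_{t_0}$.

The summand is the trace function of a tame sheaf of rank one, on a curve of
genus one with at most eight punctures. By Weil's theorem, cf.~\cite{De}, it
suffices to show that this sheaf is geometrically nontrivial. Over
$\overline\F_p$, it is a product of Kummer sheaves attached to $w_t$, $g$,
and~$f$. Their exponents $\alpha_1,\alpha_2,\alpha_3\in\Q/\Z$ have the same
orders as $\chi_1,\chi_2,\chi_3$.

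Assume the product to be trivial. The monodromy at $A$ and at $\iota A$ gives
$\alpha_1+\alpha_2=\alpha_1-\alpha_2=0$, so that $2\alpha_1=2\alpha_2=0$.
Squaring, we find that the Kummer sheaf of~$f$ with exponent $2\alpha_3$ is
trivial. As $f$ is not a proper power, $2\alpha_3=0$. Thus $\alpha_3=0$, by the
assumption on~$\chi_3$. The monodromy at~$P$ now gives $\alpha_2=0$, and hence
$\alpha_1=0$. This contradiction proves~\eqref{weil}.\smallskip

\noindent
{\em Third step.} Conclusion.

\noindent
We count the points $B\in D(\F_p)$ such that
$$z:=(t,\pi_2(B))\in R_1(y),\qquad g(B)\in(\F_p^*)^{2N},\qquad f(B)\in W.$$
Expand the three conditions in characters. By \eqref{shape_R} and the first step,
the absolute values of the coefficients sum to $O(p^\epsilon)$. The trivial
characters contribute
$$\gg p\cdot\frac{\varphi(n_1(y))}{p+1}\cdot\frac{\varphi(p-1)}{p-1}
\gg p^{3/4-\epsilon},$$
and the others $O(p^{1/2+\epsilon})$. By Lemma~\ref{seed}, there is such a
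point~$B$, with $\iota B\neq B$, for which $z_0:=(t_0,\pi_2(B))$ is reached. One
has $z=g(B)z_0$, and $g(B)$ is a power of $cf(B)^m=\eta_2(z_0)$. By
Lemma~\ref{lift}, $z$ is reached, and hence so is~$y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Take $C(N)$ large. We first find $y\in R_1(x)$ that has a general $\pi_2$-fibre
and $n_2(y)>C_1(N)$. In both cases, $n_1(x)>C(N)$, so that $R_1(x)$ is large, and
at most twelve of its points have a $\pi_2$-fibre that is not general.

In case~i), all levels exceed $C(N)$, so there is nothing more to check. In
case~ii), put $t:=\pi_1(x)$. As $\pi_2$ is injective on~$D_t$ and the fibre is not
exceptional, $\Delta_t\neq0$. Thus $\lambda_t$ is nonconstant, and
$\lambda_t^b=1$ has at most $2Nb$ solutions. This excludes only $O(1)$ points~$y$
with $n_2(y)\leq C_1(N)$.

Now apply Lemma~\ref{middle} repeatedly. One arrives at a point on a general
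fibre of~$\pi_1$ whose first level is at least~$p^{3/4}$. It is reached, by
Lemma~\ref{end}. Going back along the chain, so is~$x$.
\end{proof}

\section{Construction of the integral points}\label{sec_global}

\begin{nota}\label{S}
Let $U$ have an admissible chart over~$k$, with period of order~$N$. Let $P$ be a
blown-up point as in the definition, and $E$ the exceptional line above it.
Define $P'$ and $\Phi$ as before, and let $z$ be a coordinate on~$\Phi$ with its
zero at~$P$ and its pole at~$P'$. Fix a model~$\calU$.

Choose a finite set $S$ of places, containing the archimedean ones and those
dividing~$2N$, so large that the following hold over~$\calO_S$. The data of
\ref{setting} extend, with complement $\calY$ an open subscheme of~$\calU$. Every
reduction of~$P$ ramifies for neither projection. The coordinate $z$ identifies
$\Phi$ with~$\Gm$. Finally, $E$ contains a point of $\calU(\calO_S)$.
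\end{nota}

\subsubsection*{Landing on the exceptional line}

\begin{lem}\label{landing}
Let\/ $k_v=\Q_p$ and\/ $o\in(E\cap U)(\Q_p)$. Let\/ $y\in\Phi(\Q_p)$ be
sufficiently close to\/~$P$. Then, for every\/ $\gamma\in\Gamma$, there are
points\/ $y_j\in Y(\Q_p)$ in the\/ $\pi_2$-fibre of\/~$y$ such that
$$y_j\longrightarrow y\qquad\text{and}\qquad\gamma\psi_j(y_j)\longrightarrow o$$
in\/ $U(\Q_p)$, as\/ $j\to\infty$.
\end{lem}

\begin{proof}
{\em First step.} The endomorphisms near~$P$.

\noindent
Both projections are \'etale on~$D$ at~$P$. Hence there are analytic parameters
$t,s$ on the two factors in which $P=(0,0)$ and $D$ is given by $t=s$. The fibre
coordinate $w_t$ may be chosen analytically in~$t$, of the form
$w=(s-t)(1+\cdots)$. Conversely, $s-t=w(1+\cdots)$, as a power series in $t$
and~$w$. By Lemma~\ref{torsor}, $\eta_1=c(t)w^N$ with $c$ analytic. The map
$\psi_j$ is $(t,w)\mapsto(t,\eta_1^jw)$.

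Put $t=p^lZ_1$, $s=p^lZ_2$, and $d:=Z_2-Z_1$. Let
$\calA:=\Z_p\langle Z_1,Z_2\rangle$ be the ring of restricted power series. For
large~$l$, one has $\eta_1\in p\calA$, and both factors $(1+\cdots)$ become
restricted power series over~$\Z_p$ in the rescaled variables. Thus, on the
polydisc $\Z_p^2$, every $\psi_j$ is given by elements of~$\calA$, with
$$\psi_j^*Z_1=Z_1\qquad\text{and}\qquad\psi_j^*d\in p^jd\calA.$$
The same holds for $\phi_j$, with $Z_2$ in place of~$Z_1$. By induction on the
length of a word, every $\gamma\in\Gamma$ preserves the polydisc and satisfies
$\gamma^*Z_1-Z_1\in d\calA$ and $\gamma^*d\in d\calA$. Consequently,
$$(\gamma\psi_j)^*Z_1=Z_1+p^jG_j\qquad\text{and}\qquad(\gamma\psi_j)^*d=p^jG'_j,$$
for certain $G_j,G'_j\in\calA$.\smallskip

\noindent
{\em Second step.} A fixed point argument.

\noindent
Near $E\cap U$, the functions $d$ and $Z_1/d$ are coordinates on~$U$. In these,
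$o=(0,\rho)$ for some $\rho\in\Q_p$. Suppose that $y$ lies in the polydisc, say
at $(Z_1,Z_2)=(0,a)$. Then $a\neq0$. For large~$j$, the map
$$Z_1\longmapsto-p^j\big(G_j(Z_1,a)-\rho\,G'_j(Z_1,a)\big)$$
is a contraction of~$\Z_p$. Its fixed point $\zeta_j$ tends to zero. The point
$y_j:=(\zeta_j,a)$ therefore lies in~$Y$ for large~$j$, and tends to~$y$. Its
image $\gamma\psi_j(y_j)$ lies in~$Y$, too. There, $Z_1/d=\rho$ and
$d\in p^j\Z_p$, which proves the claim.
\end{proof}

\subsubsection*{Removing the poles}

\begin{theo}\label{global}
Let\/ $v_1,\ldots,v_r\notin S$ be places of degree one, above distinct primes\/
$p_1,\ldots,p_r$. Let\/ $y_i\in\Phi(\Z_{p_i})$ and\/ $\gamma\in\Gamma$.

\noindent
{\rm a)} Then\/ $(\gamma y_1,\ldots,\gamma y_r)$ lies in the closure of\/
$\calU(\calO_S)$.

\noindent
{\rm b)} If\/ $k=\Q$ and\/ $E$ contains a point of\/ $\calU(\Z)$, then it lies in
the closure of\/~$\calU(\Z)$.
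\end{theo}

\begin{proof}
We approximate modulo~$p_i^a$, for a given~$a$. Put $M:=\prod_ip_i^a(p_i^2-1)$.
\smallskip

\noindent
{\em First step.} The starting point.

\noindent
At a real place, the image under~$\pi_2$ of the real points of~$D$ contains at
least a one-sided neighbourhood of~$\pi_2(P')$. This side corresponds to a sign
of~$z$. Choose $\alpha\in\calO_k$ that has these signs and is congruent to
$z(y_i)$ modulo~$p_i^a$ at~$v_i$, for every~$i$.

In case~a), we require that $\alpha$ generate a prime ideal of degree one
outside~$S$, not above any~$p_i$. This is possible by the theorem on primes in
ray classes. In case~b), we require instead that every prime in~$S$
divide~$\alpha$. Let $\Sigma$ be the set of the places dividing~$\alpha$. The
places in $\Sigma\cup\{v_1,\ldots,v_r\}$ are of degree one and have distinct
residue characteristics. For each $v\in\Sigma$, there is a point
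$o_v\in E\cap\calU(\calO_v)$.

For $m\equiv1\pmod M$, let $y\in\Phi(k)$ be given by $z(y)=\alpha^m$. This point
is integral on~$\calY$ outside $S\cup\Sigma$, and congruent to~$y_i$ at~$v_i$. As
$m\to\infty$, it tends to~$P$ at each $v\in\Sigma$. It tends to~$P'$ at an
archimedean place where $|\alpha|>1$.

Put $s:=\pi_2(y)$, and let $K$ be the quadratic $k$-algebra of functions on
$D\cap\pi_2^{-1}(s)$. By the Siegel--Mahler theorem, $z\circ\pi_2$ takes
$(S\cup\Sigma)$-integral values at only finitely many $k$-rational points of~$D$.
Hence $K$ is a field for large~$m$. By the choice of signs, the archimedean place
just mentioned then splits in~$K$. We fix $m$ so large that, in addition,
Lemma~\ref{landing} applies to~$y$ at each $v\in\Sigma$.\smallskip

\noindent
{\em Second step.} A unit.

\noindent
By Dirichlet's theorem, some $\varepsilon\in\calO_K^*$ has infinite order in
$K^*/k^*=T_{2,s}(k)$. After passing to a power, it lies in $T_{2,s}(\calO_S)$.
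For $v\in\Sigma\cup\{v_1,\ldots,v_r\}$, it generates an infinite, relatively
compact subgroup of the one-dimensional $p$-adic Lie group $T_{2,s}(k_v)$. After
passing to a further power, the closure $V_v$ of this subgroup is open and
isomorphic to~$\Z_p$, and $V_{v_i}$ acts trivially modulo~$p_i^a$. As the residue
characteristics are distinct, the powers of~$\varepsilon$ are dense in
$\prod_{v\in\Sigma}V_v$.\smallskip

\noindent
{\em Third step.} The perturbation.

\noindent
For $v\in\Sigma$, let $y_{j,v}$ be the points given by Lemma~\ref{landing}
for~$o_v$. The set $\calU(\calO_v)$ is open in $U(k_v)$, and $V_v\,y$ is open in
the fibre. Thus we may fix a multiple $j$ of~$M$ such that
$$y_{j,v}\in V_v\,y\quad\text{and}\quad\gamma\psi_j(y_{j,v})\in\calU(\calO_v),
\qquad\text{for all }v\in\Sigma.$$
Choose $n$ such that $\varepsilon^ny$ is very close to each~$y_{j,v}$, and put
$$x:=\gamma\psi_j(\varepsilon^ny)\in U(k).$$
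By continuity, $x$ is integral on~$\calU$ at the places in~$\Sigma$. Outside
$S\cup\Sigma$, it is integral on~$\calY$. At~$v_i$, both $\varepsilon^n$ and
$\psi_j$ act trivially modulo~$p_i^a$, so that $x\equiv\gamma y_i$.
\end{proof}

Note that the size of the groups~$V_v$ is unknown. This does no harm, because
$j$ is chosen afterwards.

\section{The density theorems and examples}

\subsubsection*{Surfaces with an admissible chart}

\begin{theo}\label{main}
In the situation of\/ {\rm\ref{S}}, fix\/ $Q\geq1$. Let\/
$v_1,\ldots,v_r\notin S$ be places of degree one, above primes\/ $p_i>C(NQ)$.
Suppose that

\noindent
{\rm i)} the largest divisors prime to\/ $NQ$ of all the\/ $p_i\pm1$ exceed\/
$C(NQ)$, and

\noindent
{\rm ii)} $\gcd(p_i^3-p_i,\,p_l^3-p_l)$ divides\/ $Q$, for\/ $i\neq l$.

\noindent
Then the closure of\/ $\calU(\calO_S)$ contains\/ $\prod_i\calY(\Z_{p_i})$. If\/
$k=\Q$ and\/ $E$ contains a point of\/ $\calU(\Z)$, then the same is true
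for\/~$\calU(\Z)$.
\end{theo}

\begin{proof}
Let $x_i\in\calY(\Z_{p_i})$ and $a\geq1$. Apply Theorem~\ref{local}.i) with $NQ$
and~$\theta^Q$. One obtains $y_i\in\Phi(\Z_{p_i})$ and a word $\gamma_i\in\Gamma$,
all of whose indices are divisible by~$Q$, such that
$\gamma_iy_i\equiv x_i\pmod{p_i^a}$.

Put $M_i:=p_i^a(p_i^2-1)$. As $p_i>Q$, assumption~ii) shows that the primes are
distinct and that $\gcd(M_i,M_l)\mid Q$. So each index in~$\gamma_i$ may be
changed, within its class modulo~$M_i$, into a multiple of all the other~$M_l$.
Then $\gamma:=\gamma_1\cdots\gamma_r$ satisfies
$\gamma y_i\equiv x_i\pmod{p_i^a}$, for every~$i$. Now apply
Theorem~\ref{global}.
\end{proof}

\begin{coro}\label{potential}
Suppose that\/ $U_{\overline k}$ has an admissible chart. Then, after a finite
extension of\/~$k$, there is a finite set\/ $S$ such that the following hold for
every place\/ $v\notin S$ of degree one.

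\noindent
{\rm a)} The reduction map\/ $\calU(\calO_S)\to\calU(\F_v)$ is surjective.

\noindent
{\rm b)} If\/ $U_{\overline k}$ is covered by the domains of admissible charts,
then\/ $\calU(\calO_S)$ is dense in\/ $\calU(\calO_v)$.
\end{coro}

\begin{proof}
Only finitely many charts are needed. Extend $k$ so that they are defined, along
with their exceptional lines. For each order~$N$ that occurs, choose a prime
$q>C(N)$ and adjoin the $4Nq$-th roots of unity. Then $p\equiv1\pmod{4Nq}$ at
almost all places of degree one. The numbers $q$ and $(p+1)/2$ are prime to~$N$.
So Theorem~\ref{main} applies to each chart, with $r=Q=1$.

For large~$S$, the complement of~$\calY$ in~$\calU$ is a union of affine lines
over~$\calO_S$. This gives~a). In case~b), the schemes~$\calY$ cover $\calU$
over~$\calO_S$, again for large~$S$.
\end{proof}

\subsubsection*{Coverings by admissible charts}\leavevmode

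\noindent
We recall the geometry of a del Pezzo surface $X\subset\Pb^4$ of degree four
over~$\overline k$, cf.\ \cite[\S8.6]{Do} and \cite[\S2]{JS2}. The two families
of planes on each of the five quadric cones containing~$X$ cut out classes of
conics $e_i,e'_i$, for $i=0,\ldots,4$, with $e_i+e'_i=-K_X$. A line has
intersection number~$0$ with one of $e_i,e'_i$, and $1$ with the other. At most
two lines pass through a point.

Two classes with different indices define a chart. Its exceptional lines are
those orthogonal to both classes. Thus each line is exceptional for exactly one
of the four charts
\begin{equation}\label{four}
(e_1,e_2),\quad(e_1,e'_2),\quad(e'_1,e_2),\quad(e'_1,e'_2),
\end{equation}
and their domains cover~$U$. A blown-up point ramifies for~$\pi_i$ exactly when
both lines of its $\pi_i$-fibre pass through it.

\begin{prop}\label{covered}
The following open del Pezzo surfaces are covered, over\/~$\overline k$, by the
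domains of admissible charts.

\noindent
{\rm a)} The surfaces\/ $Q_1=n_1$, $Q_2=n_2$ in\/ \eqref{shapes}. Here, $N=2$.

\noindent
{\rm b)} The surfaces\/ $F(x,y,z)=1$ in\/ \eqref{shapes}. Here, $N=3$.

\noindent
{\rm c)} The surfaces of degree four on which all periods are torsion and no two
lines meet in a point of\/~$D$.
\end{prop}

\begin{proof}
Periods are nontrivial, since $(\pi_1,\pi_2)$ embeds~$D$. Part~c) follows from
the discussion above.\smallskip

\noindent
a) Homogenise using~$x_0$, and diagonalise. The cusp of the $i$-th cone is the
$i$-th coordinate point. Let $\omega_i$ denote the involution $x_i\mapsto-x_i$.
For $i\geq1$, the cone meets $V(x_0)$ in a quadric of rank three, and the planes
of both families cut out its rulings. Hence $e_i$ and $e'_i$ have the same
restriction to~$D$, and twice that restriction is the hyperplane class. So every
chart with indices in $\{1,\ldots,4\}$ has a period of order two.

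Let a line $\ell$ meet $D$ in~$P$. As the cusps do not lie on~$X$, one has
$\omega_0\ell\neq\ell$. So $\omega_0\ell$ is the second line through~$P$. The
conic $\ell+\omega_0\ell$ has class $e_0$ or~$e'_0$, and is therefore not a fibre
for any of these charts. Thus they are all admissible, in particular those
in~\eqref{four}.\smallskip

\noindent
b) Above each of the nine inflectional tangents of $V(F)$, there are three lines
of~$X$, passing through the flex. These are all 27 lines, and they generate
$\Pic X$. Hence all periods are $3$-torsion. At most one flex ramifies for each
projection, as ramification points differ by $2$-torsion and flexes by
$3$-torsion. Five flexes are blown up, so every chart is admissible.

The lines through a given point belong to a triangle. The Weyl group permutes
the 45 triangles transitively. So, in a suitable blown-up model, the triangle is
$L_{12},L_{34},L_{56}$. The pencils of lines through the first and the third
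point define a chart that contracts only $L_{13},E_2,E_4,E_5,E_6$. Its domain
contains the given point.
\end{proof}

\begin{rems}
i) The surfaces in~c) are dense in the moduli space, even for the complex
topology. Indeed, an open del Pezzo surface of degree four is given by an
elliptic curve, two line bundles of degree two, and four points. All periods are
torsion when these data are torsion with respect to an origin. The second
condition in~c) defines a nonempty Zariski open set.

\noindent
ii) For $x^3+y^3+z^3=1$, all lines are defined over $\Q(\zeta_3)$. Over this
field, Theorem~\ref{main} gives density at all split primes outside~$S$, except
possibly for those of the form $p=m3^e+1$ with $m\leq C(3)$.
\end{rems}

\begin{coro}\label{half}
Let\/ $U$ be any open del Pezzo surface of degree four. After a finite extension,
it has a chart, in which\/ $D$ is given by a\/ $(2,2)$-form\/~$G$, and there is a
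finite set\/ $S$ as follows. At every place of degree one outside\/~$S$, the
closure of\/ $\calU(\calO_S)$ contains all points of\/ $\calY(\Z_p)$ at which\/
$G$ is a square.
\end{coro}

\begin{proof}
Write $G$ as a quadratic form in the Segre coordinates. The surface
$x_1x_4-x_2x_3=0$, $G=1$ is of the first shape in~\eqref{shapes}. It maps
to~$\calY$, and its $\Z_p$-points map onto the set described. Apply
Corollary~\ref{potential}.b) to it.
\end{proof}

\subsubsection*{Quadratic polynomials with four square values}\leavevmode

\noindent
Now let $k=\Q$, and let $\calU$ be defined by~\eqref{buechi}. With
$d_i:=\prod_{j\neq i}(a_i-a_j)$, the surface $X$ is
$$\sum_{i=1}^4x_i^2/d_i=0,\qquad\sum_{i=1}^4a_ix_i^2/d_i=x_0^2.$$
Its five cones have parameters $a_1,\ldots,a_4,\infty$. So $X$ and $D$ are smooth,
and these surfaces~$X$ are Zariski dense in moduli. A point
$(\xi_1:\cdots:\xi_4)$ lies on~$D$ exactly when $\xi_m^2$ is an affine-linear
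function of~$a_m$.

The 16 lines are $x_m=\epsilon_m(u+a_m)$, for a parameter~$u$ and signs
$\epsilon_m$. All of them contain points of~$\calU(\Z)$. By the proof of
Proposition~\ref{covered}.a), all charts with indices in $\{1,\ldots,4\}$ are
admissible over~$\Q$. Over~$\Q$, we cannot adjoin roots of unity, and use
Theorem~\ref{local}.ii) instead.

\begin{lem}\label{nontorsion}
Every\/ $x\in U(\overline\Q)$ lies in the domain of one of these charts in such a
way that its\/ $\pi_1$-fibre is not exceptional, and either this fibre is tangent
to\/~$D$ or\/ $\eta_1(x)$ has infinite order.
\end{lem}

\begin{proof}
{\em First step.} Comparison of the charts.

\noindent
Let $\ell$ be the line with all signs positive, and normalise
$e_i:=[\ell+\omega_i\ell]$. The reflection $\omega_m$ fixes $e_i$ for $m=i$, and
interchanges $e_i$ with $e'_i$ otherwise. Hence the line with signs $\epsilon$ is
orthogonal to~$e_i$ exactly when $\prod_{m\neq i}\epsilon_m=1$. The four singular
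fibres of~$e_i$ thus meet $D$ in the eight points $(\pm1:\cdots:\pm1)$. The chart
$(e_i,e_j)$ blows up the four of them with $\xi_i=\xi_j$, and $(e_i,e'_j)$ the
four with $\xi_i=-\xi_j$. The involution of~$D$ belonging to $e_i$ or $e'_i$
is~$\omega_i$. So a fibre of~$e_i$ is exceptional for these two charts only if it
meets $D$ in $\xi_j=0$.

Fix~$i$. For a chart $\beta$ with first class~$e_i$, and $A\in D$ on the fibre
of~$x$, put
$$\mu_\beta(x,A):=\eta_1(x)(A)/\eta_1(x)(\omega_iA).$$
On a smooth fibre, this is a constant multiple of~$w_t^2$. Therefore the quotient
of two such functions is a function on~$D$. Its divisor is supported on the eight
points. Let $P$ be one of them, and $\ell_P$ the line through~$P$ in its fibre.
Along $\ell_P\times\{P\}$, the function $\mu_\beta$ vanishes to order two if
$\beta$ contracts~$\ell_P$, and is a unit otherwise. With
$c_j:=(\xi_i+\xi_j)/(\xi_i-\xi_j)$, comparison of divisors yields
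\begin{equation}\label{ratios}
\mu_{(e_i,e'_j)}/\mu_{(e_i,e_j)}=\pm c_j^2\qquad\text{and}\qquad
\mu_{(e_i,e'_j)}/\mu_{(e_i,e'_l)}=\pm c_j/c_l.
\end{equation}
The constants are $\pm1$ because $\omega_i$ inverts all the functions involved.
\smallskip

\noindent
{\em Second step.} Points on no line.

\noindent
Such a point lies in all domains. Choose $i$ such that $a_i$ is neither the
largest nor the smallest of the~$a_m$, and let $A=(\xi_1:\cdots:\xi_4)$ lie on the
$e_i$-fibre of~$x$. If $\xi_i=0$, then the fibre is tangent to~$D$, and hence not
exceptional.

Otherwise, embed $\overline\Q$ into~$\mathbb C$. If $c_j(A)$ is a root of unity,
then $\xi_j^2/\xi_i^2$ is real and at most~$0$. This cannot hold for all
$j\neq i$, since $\xi_i^2$ is a convex combination of two other~$\xi_j^2$. Choose
$j$ such that $c_j(A)$ is not a root of unity. Then $\xi_j\neq0$.
By~\eqref{ratios}, one of $(e_i,e_j)$ and $(e_i,e'_j)$ is as required.\smallskip

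\noindent
{\em Third step.} Points on a line.

\noindent
By symmetry, $x\in\ell$. Choose $i$ with $x_i\neq0$. Any other line through~$x$
is $\omega_m\ell$, for some $m\neq i$, and has intersection number~$1$ with~$e_i$.
So $x$ lies in the domains of the three charts $(e_i,e'_j)$. Its fibre passes
through $A=(1:1:1:1)$, and is not exceptional. On~$D$, one has
$$\frac{c_j}{c_l}=\frac{(\xi_i+\xi_j)^2}{(\xi_i+\xi_l)^2}\cdot
\frac{\xi_i^2-\xi_l^2}{\xi_i^2-\xi_j^2},
\qquad\text{so that}\qquad\frac{c_j}{c_l}(A)=\frac{a_i-a_l}{a_i-a_j}.$$
Two of the three indices give a value other than~$\pm1$. By~\eqref{ratios}, one of
the corresponding charts is as required.
\end{proof}

\begin{theo}\label{thm_buechi}
Let\/ $a_1,\ldots,a_4$ be distinct integers and\/ $\calU$ be defined
by\/~\eqref{buechi}. Then\/ $\calU(\Z)$ is dense in\/ $\calU(\Z_p)$ for all but
finitely many primes\/~$p$.
\end{theo}

\begin{proof}
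Choose one set~$S$ for all the charts above. For each of them, consider the
points of~$\calY$ whose $\pi_1$-fibre is not exceptional, and for which either
this fibre is tangent to~$D$ or $\eta_1^m\neq1$ for $1\leq m\leq C(2)$. They form
a constructible subset of~$\calU$. By Lemma~\ref{nontorsion}, these subsets cover
the generic fibre. By Chevalley's theorem, they cover the fibres above all but
finitely many primes.

For large~$p$, every point of $\calU(\F_p)$ thus satisfies
Theorem~\ref{local}.ii) in some chart. By Theorem~\ref{global}.b), all of its
lifts lie in the closure of~$\calU(\Z)$.
\end{proof}

\end{document}
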